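\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}\newcommand{\calV}{\mathcal{V}}
\newcommand{\calP}{\mathcal{P}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Hearing a Periodic Tree]{The Density of States Determines a Generic Periodic Schr\"odinger Operator on a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost every periodic Schr\"odinger operator built over a finite simple graph of minimum degree at least three is determined by its density of states. The competing operator may live on any leafless periodic tree and have any period, so the tree and the potential are both recovered. On a regular tree this holds for $\Delta+\lambda V$ whenever the values of $V$ are distinct and $\lambda$ avoids a bounded countable set. We also show that the IsoDOS set of almost every Jacobi matrix on such a graph is a single orbit of the automorphism group of the graph, and we prove a Borg theorem for the density of states on regular trees which needs no genericity.
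\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The inverse problem is at the center of the theory of periodic Jacobi matrices in one dimension. There the spectrum and the density of states (DOS) carry the same information, and the operators which share this information form a torus \cite[Chapter 5]{SiSz}. Avni, Breuer and Simon \cite{ABS} began a program of finding the counterpart of that theory on trees. They observed that on a tree the spectrum no longer determines the DOS, and proposed the DOS as the right spectral datum. They then asked for the structure of the set of operators with a given DOS, the \emph{IsoDOS set}: whether it is a manifold, whether it is a torus, and whether it carries a flow \cite[Section 10.3]{ABS}. They also conjectured several forms of Borg's theorem \cite{Borg}.

We show here that branching changes the answer completely. There are three main results; precise statements are in Sections \ref{s2} and \ref{s4}.

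(1) \emph{The DOS determines the tree and the potential.} Over a simple graph of minimum degree at least three, almost every periodic Schr\"odinger operator is determined up to isomorphism by its DOS, among all periodic Schr\"odinger operators of all periods on all leafless trees. No genericity is asked of the competitor. On regular trees, the result covers every potential with distinct values at all large couplings. If these values are rational, it covers all but finitely many rational couplings.

(2) \emph{The generic IsoDOS set is one point, up to symmetry.} For almost every Jacobi matrix on such a graph, every operator with the same DOS has a period divisible by the given one, and those of the same period are isomorphic to it.

(3) \emph{A Borg theorem.} For every periodic Jacobi matrix on a regular tree of degree at least three, the DOS decides whether $a$ is constant, and it decides whether $b$ is constant.

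We build on the following earlier work. Equations for the Green's functions go back to Aomoto \cite{Ao}, and these functions are algebraic \cite[Theorem 6.6]{ABS}. Banks, Breuer, Garza-Vargas, Seelig and Simon \cite{BBGSS} introduced the Floquet function, which encodes the DOS, and found the product formula \eqref{3.3} for it. The closest work is that of Watanabe \cite{Wa}. He showed that the sheets of the Green's function equations are indexed by the edge sets with no vertex of degree one, that the resulting curve is generically irreducible, and that the Green's functions continue to a pole at the Perron eigenvalue. Section \ref{s3} is in large part a rederivation of his description of the sheets, in the form that we need. The Borg conjectures of \cite{ABS}, which are phrased in terms of gaps, were disproved by Garza-Vargas and Kulkarni \cite{GVK} and, in their revised form, in \cite{Wa}.

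We know of no earlier uniqueness theorem like (1) on trees. On $\bbZ^2$, Gieseker, Kn\"orrer and Trubowitz \cite{GKT} recovered a generic potential from its DOS, among potentials with the same periods. For Floquet isospectrality on lattices and $\bbZ^\nu$-periodic graphs, see \cite{Kap,Liu,Sab}.

The main difficulty in (1) is that the competitor may have arbitrarily many parameters, so counting them is of no help. We use convexity instead. The DOS determines the Floquet function on each sheet to which it can be continued. On the sheet indexed by an edge set $F$, the logarithm of its leading coefficient is an entropy, a strictly convex function of the degrees in $F$. A version of gap labeling, valid on all sheets, sorts the vertices of the competitor into classes and gives the average degree in each class. Equality in Jensen's inequality then fixes each individual degree, and this produces a covering map between the two graphs. Gap labeling needs well separated potential values. We reach small couplings by measuring separation with a non-archimedean absolute value.

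Section \ref{s2} states the results and Section \ref{s3} describes the sheets. Sections \ref{s4} and \ref{s5} show that the sheets we need can be reached from the physical one. Section \ref{s6} has the gap labeling and entropy argument, and Sections \ref{s7} and \ref{s8} complete the proofs. Section \ref{s9} has two examples and the questions that remain open.

\section{Definitions and Main Results}\label{s2}

As in \cite{ABS}, $\calG$ is a finite connected graph without leaves. It has vertex set $\calV$ and edge set $E$, of sizes $p$ and $q$. Self-loops and multiple edges are allowed unless we call $\calG$ \emph{simple}. We write $e=uv$ for an edge with ends $u,v$. A self-loop counts twice in the degree $d_v$ and in sums over $e\ni v$.

Parameters $a_e>0$ and $b_v\in\bbR$ lift to the universal covering tree and define a \emph{periodic Jacobi matrix} $H$ of \emph{period} $p$. If $a\equiv1$, we call $H$ a \emph{periodic Schr\"odinger operator} and write $H=\Delta+b$, where $\Delta$ is the adjacency operator. The DOS, $dk$, is the average of the spectral measures of $H$ at $p$ vertices of the tree, one over each $v\in\calV$.

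Primes always refer to a second operator $H'$ built over a graph $\calG'$, and we put
\[
m=p'/p .
\]
We say that $H'$ is a \emph{lift} of $H$ if there is a covering map $\pi:\calG'\to\calG$ with $a'=a\circ\pi$ and $b'=b\circ\pi$. In that case an isomorphism of the two trees carries $H'$ to $H$.

\begin{theorem}\label{T2.1}
Let $\calG$ be simple and $d$-regular with $d\ge3$, and let $V:\calV\to\bbR$ be injective. There are a number $\lambda_0$ and a finite set $Z$ of numbers algebraic over $\bbQ(V)$ with the following property. Suppose that $\lambda\in\bbR\setminus Z$ and that either
\begin{enumerate}
\item[(i)] $|\lambda|\ge\lambda_0$, or
\item[(ii)] some non-archimedean absolute value $|\cdot|_*$ on $\bbC$ obeys $|\lambda(V_u-V_v)|_*>1$ for all $u\neq v$.
\end{enumerate}
Let $H'$ be a periodic Schr\"odinger operator on any tree, or a periodic Jacobi matrix on any regular tree. If $H'$ has the same DOS as $H=\Delta+\lambda V$, then $H'$ is a lift of $H$.
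\end{theorem}

\begin{corollary}\label{C2.2}
The $\lambda$ for which the conclusion of Theorem \ref{T2.1} fails form a bounded countable set. If $V$ is rational, only finitely many of them are rational.
\end{corollary}

\begin{proof}
A non-archimedean absolute value on a subfield of $\bbC$ extends to $\bbC$. If $\lambda$ is transcendental over $\bbQ(V)$, take one that is trivial on $\bbQ(V)$ and has $|\lambda|_*>1$. Then (ii) holds. If $V$ is rational, choose a positive integer $N$ with all $N/(V_u-V_v)\in\bbZ$. For rational $\lambda$ with $N\lambda\notin\bbZ$, (ii) holds at any prime in the denominator of $N\lambda$.
\end{proof}

For other graphs and weights we need a mild condition on $V$. Let $\calG$ be simple with all $d_v\ge3$. For an edge $e=vu$ put
\begin{equation}\label{2.1}
D_{vu}(\tau)=\omega^2-(4d_u-6)\omega+1,\qquad \omega=\frac{a_e^2\,\tau}{V_v-V_u}.
\end{equation}
We call $V$ \emph{nonresonant} if it is injective and, for each $v$, no product of $D_{vu}$ over a nonempty set of neighbors $u$ is a square in $\bbC[\tau]$. The roots of $D_{vu}$ are
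\begin{equation}\label{2.2}
a_e^{-2}(V_v-V_u)\bigl(\sqrt{d_u-1}\pm\sqrt{d_u-2}\bigr)^2 ,
\end{equation}
so every $V$ outside finitely many hyperplanes is nonresonant. If $\calG$ is regular and $a\equiv1$, every injective $V$ is nonresonant, because in any such product a root of largest modulus is simple.

\begin{theorem}\label{T2.3}
Let $\calG$ be simple with all $d_v\ge3$, let $a\equiv1$, let $V$ be nonresonant, and let $\lambda\in\bbR$ be transcendental over $\bbQ(V)$. Then every periodic Schr\"odinger operator with the same DOS as $\Delta+\lambda V$ is a lift of it.
\end{theorem}

\begin{theorem}\label{T2.4}
Let $\calG$ be simple with all $d_v\ge3$, let $a$ be arbitrary, let $V$ be nonresonant, and let $\lambda\in\bbR$ be transcendental over $\bbQ(a,V)$. Let $H$ have parameters $a$ and $b=\lambda V$. If a periodic Jacobi matrix $H'$ has the same DOS as $H$, then $p$ divides $p'$. If $p'=p$, an isomorphism $\calG'\to\calG$ carries $(a',b')$ to $(a,b)$.
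\end{theorem}

\begin{remark}
Theorems \ref{T2.3} and \ref{T2.4} apply whenever the $b_v$ are algebraically independent over $\bbQ(a)$, and hence to Lebesgue almost every $b$. Indeed, take $\lambda=b_{v_0}$ and $V=b/\lambda$, and note that the hyperplanes above are defined over the algebraic closure of $\bbQ(a)$.
\end{remark}

\section{The Sheets of the Floquet Function}\label{s3}

Put $A_e=a_e^2$ and $w_v=z-b_v$. Let $y_v$ be the diagonal entry of $(z-H)^{-1}$ at a vertex over $v$. Each edge $e$ has two half-edges $h,\bar h$. If $h$ is at $v$, let $\sigma_h$ be $A_e$ times the root entry of $(z-H_h)^{-1}$, where $H_h$ is the restriction of $H$ to the half-tree lying beyond $e$ as seen from $v$. The Schur complement formulae \cite[Theorem 6.1]{ABS} read
\begin{equation}\label{3.1}
\frac1{y_v}=w_v-\sum_{j\text{ at }v}\sigma_j,\qquad
w_v=\frac{A_e}{\sigma_{\bar h}}+\sum_{j\text{ at }v,\ j\ne h}\sigma_j .
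\end{equation}
Hence $1/y_v=A_e/\sigma_{\bar h}-\sigma_h$, so that
\[
x_e:=-\sigma_hy_v=-\frac{\sigma_h\sigma_{\bar h}}{A_e-\sigma_h\sigma_{\bar h}}
\]
depends only on $e$. These functions obey
\begin{equation}\label{3.2}
w_vy_v=1-\sum_{e\ni v}x_e,\qquad x_e(x_e-1)=A_ey_uy_v\quad(e=uv).
\end{equation}
We call this solution of \eqref{3.2} \emph{physical}. It is algebraic over $\bbC(z)$ by \cite[Theorem 6.6]{ABS}.

Let $\calP$ be the algebraically closed field of Puiseux series in $1/z$. For any solution of \eqref{3.2} in $\calP$ with all $y_v\ne0$ we have, following \cite{BBGSS,Wa},
\begin{equation}\label{3.3}
\Phi:=\frac{\prod_e(1-x_e)}{\prod_vy_v},\qquad \partial_z\log\Phi=\sum_vy_v .
\end{equation}
To check the second formula, take the logarithmic derivative of the edge equation, multiply by $x_e$ and sum over $e$. This gives
\[
2\sum_e\partial_zx_e+\sum_e\partial_z\log(1-x_e)=\sum_v(1-w_vy_v)\,\partial_z\log y_v ,
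\]
while the vertex equations give $2\sum_e\partial_zx_e=-\sum_v(y_v+w_v\partial_zy_v)$.

For the physical solution, $\Phi=\exp\bigl(p\int\log(z-t)\,dk(t)\bigr)$ is the \emph{Floquet function}. So $H$ and $H'$ have the same DOS if and only if $(\Phi')^p=\Phi^{p'}$.

For $F\subset E$ let $d_F(v)$ be the degree of $v$ in $F$. We call $F$ a \emph{core} if no $d_F(v)$ equals $1$. Given $F$, put
\[
n_v=1-d_F(v),\qquad \varepsilon_e=1-2\cdot1_F(e),\qquad s_e=\frac{A_e}{w_uw_v}\quad(e=uv).
\]

\begin{proposition}\label{P3.1}
The solutions of \eqref{3.2} in $\calP$ with all $y_v\neq0$ correspond bijectively to the cores, by $x_e=1_F(e)+O(z^{-2})$. They are Laurent series in $1/z$, and the physical solution corresponds to $F=\emptyset$. On the sheet $F$, the function \eqref{3.3} is
\begin{equation}\label{3.4}
\Phi_F=C_F\,U_F(s)\prod_v(z-b_v)^{n_v},\qquad
C_F=\prod_{e\in F}(-A_e)\prod_vn_v^{-n_v}.
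\end{equation}
Here $U_F$ is a power series in the $s_e$, depending only on $\calG$ and $F$, with integer coefficients and constant term $1$. If all degrees are at most $d$, then $U_F$ converges and has no zeros on a polydisk $|s_e|<s_0(d)$.
\end{proposition}

\begin{proof}
Let $\deg$ denote the leading exponent of $z$ and let $\alpha=\max_v\deg y_v$. The edge equations give $\deg x_e\le\max(0,\alpha)$. The vertex equations then give $1+\alpha\le\max(0,\alpha)$, so $\alpha\le-1$. Thus $x_e=1_F(e)+O(z^{-2})$ for some $F\subset E$.

Put $t_v=w_vy_v$ and $\psi(t)=\frac12(\sqrt{1+4t}-1)\in t+t^2\bbZ[[t]]$. The equations become
\begin{equation}\label{3.5}
x_e=1_F(e)-\varepsilon_e\psi_e,\qquad t_v=n_v+\sum_{e\ni v}\varepsilon_e\psi_e,\qquad \psi_e=\psi(s_et_ut_v).
\end{equation}
If $n_v=0$, then $t_v=t_v\cdot O(z^{-2})$, so $y_v=0$. Hence $F$ is a core. With $t_v=n_vr_v$ we get
\[
r_v=1+\sum_{e=uv\ni v}\varepsilon_e\,n_v^{-1}\psi(s_en_un_vr_ur_v).
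\]
The right side has integer coefficients. By iteration there is a unique solution, and it lies in $\bbZ[[s]]$ with constant term $1$. For $s_0(d)$ small, the same map is a contraction of $\{\max_v|r_v-1|\le\frac12\}$, on which $|\psi_e|\le\frac12$.

Finally, $1-x_e=1+\psi_e$ for $e\notin F$, and $1-x_e=-s_et_ut_v/(1+\psi_e)$ for $e\in F$. This gives \eqref{3.4} with
$U_F=\prod_vr_v^{-n_v}\prod_e(1+\psi_e)^{\varepsilon_e}$.
\end{proof}

Write $\partial_z\log\Phi_F=\sum_{j\ge0}M_j(F)z^{-j-1}$. By \eqref{3.5},
\[
\sum_vy_v=\sum_v\frac{n_v}{w_v}+\sum_{e=uv}\varepsilon_eA_en_un_v\frac{w_u+w_v}{(w_uw_v)^2}+\gamma_Fz^{-5}+O(z^{-6}),
\]
where $\gamma_F$ does not depend on $b$. Therefore
\begin{equation}\label{3.6}
\begin{aligned}
M_0(F)&=p-2|F|,\qquad M_1(F)=\sum_vn_vb_v,\\
M_2(F)&=\sum_vn_vb_v^2+2\sum_{e=uv}\varepsilon_eA_en_un_v,\\
M_4(F)&=\sum_vn_vb_v^4+4\sum_{e=uv}\varepsilon_eA_en_un_v(b_u^2+b_ub_v+b_v^2)+\gamma_F .
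\end{aligned}
\end{equation}
We also have
\begin{equation}\label{3.7}
\log|C_F|=\sum_{e\in F}\log A_e+\sum_v\varphi(d_F(v)),\qquad \varphi(j)=(j-1)\log|j-1| .
\end{equation}
On $\{0,2,3,4,\dots\}$ the successive slopes of $\varphi$ are $0$, $2\log2$, $3\log3-2\log2,\dots$, and they increase strictly. So if numbers in this set have a mean $j$ that also lies in the set, then the mean of $\varphi$ over them is at least $\varphi(j)$, with equality only if they all equal $j$. We refer to this as \emph{strict convexity}.

Call a core $F$ \emph{accessible} if $\Phi_F$ is a root of the minimal polynomial of $\Phi=\Phi_\emptyset$ over $\bbC(z)$.

\begin{proposition}\label{P3.2}
Let $H$ and $H'$ have the same DOS, and let $F$ be accessible for $H$. Then there is a core $F'$ of $\calG'$ with
\begin{equation}\label{3.8}
(\Phi'_{F'})^p=\Phi_F^{p'} .
\end{equation}
In particular,
\begin{equation}\label{3.9}
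M_j'(F')=mM_j(F),\qquad |F'|=m|F|,\qquad \log|C'_{F'}|=m\log|C_F| .
\end{equation}
\end{proposition}

\begin{proof}
The two physical solutions generate a finite extension $L$ of $\bbC(z)$. The embedding of $\bbC(z,\Phi)$ in $\calP$ which fixes $\bbC(z)$ and sends $\Phi$ to $\Phi_F$ extends to $L$. It sends the physical solution for $H'$ to a solution with all $y'_{v'}\ne0$, that is, to a sheet $F'$. Apply it to $(\Phi')^p=\Phi^{p'}$.
\end{proof}

Given $H$ and $H'$, we fix one such $F'$ for each accessible $F$. Note that $\emptyset'=\emptyset$.

\section{The Full Sheet and a Borg Theorem}\label{s4}

For special parameters, many cores can be inaccessible. The full edge set never is. The proof follows an arc of positive solutions, as in Watanabe's construction of the Perron pole \cite[Theorem 1]{Wa}, but continues along it until it returns to $z=\infty$.

\begin{proposition}\label{P4.1}
For every periodic Jacobi matrix, $E$ is accessible. If $H$ and $H'$ have the same DOS, then $q'=mq$, and the core matched with $E$ is the full edge set $E'$ of $\calG'$.
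\end{proposition}

\begin{proof}
Let $X$ be the compact Riemann surface of the field generated over $\bbC(z)$ by the physical solution. By Proposition \ref{P3.1}, the poles of $z$ on $X$ are simple and are labeled by distinct accessible cores.

The physical Laurent series have real coefficients. So $X$ has an antiholomorphic involution which fixes the pole labeled $\emptyset$. The component of the fixed set through this pole is a smooth circle, on which $z$, $x_e$, $y_v$ and $\sigma_h$ are real or infinite. Let $I$ be the open arc of this circle which starts at $\emptyset$, on the side $z>0$, and ends at the next pole of $z$.

Near the start of $I$, all $\sigma_h$ are positive. Wherever they are all positive, the second equation in \eqref{3.1} gives $w_v>0$ and $\sigma_{\bar h}>A_e/w_v$. Since there are no leaves, it also gives $\sigma_j<w_v$ for every $j$ at $v$. As $z$ is finite on $I$, the set where all $\sigma_h\in(0,\infty)$ is open and closed in $I$, so it is all of $I$. Hence $z\to+\infty$ at both ends of $I$. Since $z$ changes sign at a simple pole, the far end is a different pole, labeled by some $F\ne\emptyset$.

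Suppose $F\ne E$. Then some vertex $v$ meets both an edge $e\in F$ and an edge $f=uv\notin F$. We use $\sigma=-x/y>0$ near the far end. Since $x_e>0$ we get $y_v<0$, then $x_f>0$, and then $y_u<0$. So $x_f(x_f-1)=A_fy_uy_v>0$, which forces $x_f>1$. This contradicts $x_f\to0$. Thus $F=E$.

Now \eqref{3.9} gives $q'\ge mq$. The reverse inequality follows by exchanging $H$ and $H'$.
\end{proof}

\begin{theorem}[Borg theorem for the DOS]\label{T4.2}
Let $H$ be any periodic Jacobi matrix on the $d$-regular tree, $d\ge3$, and let $H'$ have the same DOS.

{\rm(a)} If $H$ and $H'$ are Schr\"odinger operators, then $\calG'$ is $d$-regular.

{\rm(b)} If $\calG'$ is regular, then its degree is $d$. Moreover, $H$ and $H'$ have the same averages of $a^2$ and $\log a$ over edges, and of $b$ and $b^2$ over vertices. In particular, if $a$ is constant then $a'$ is the same constant, and if $b$ is constant then $b'$ is the same constant.
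\end{theorem}

\begin{proof}
The average degree of $\calG'$ is $2q'/p'=d$. In case (a), \eqref{3.7} and \eqref{3.9} for $F=E$ show that the average of $\varphi(d'_{v'})$ is $\varphi(d)$. Strict convexity finishes this case.

In case (b), the same identity matches the averages of $\log a$. With $\nu=d-1$, \eqref{3.6} gives
\[
\nu M_2(\emptyset)+M_2(E)=-2\nu(\nu-1)\sum_eA_e ,
\]
which matches the averages of $a^2$. Then $M_1(\emptyset)$ and $M_2(\emptyset)$ match those of $b$ and $b^2$. Finally, $a$ is constant exactly when the arithmetic and geometric means of $a^2$ agree, and $b$ is constant exactly when its variance vanishes.
\end{proof}

\begin{remark}
So on regular trees only the adjacency operator has the Kesten--McKay distribution as its DOS. For $d=2$ the corresponding statement is Borg's theorem, since there the spectrum determines the DOS.
\end{remark}

\section{Sheets with Missing Edges}\label{s5}

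For generic parameters every core is accessible \cite[Theorem 2]{Wa}. We need accessibility along a prescribed line $b=\lambda V$ with $a$ fixed. Let $E_v$ be the set of edges at $v$.

\begin{proposition}\label{P5.1}
Let $\calG$ be simple with all $d_v\ge3$, let $V$ be nonresonant and let $b=\lambda V$. There is a finite set $Z$ of numbers algebraic over $K=\bbQ(a,V)$ such that, for real $\lambda\notin Z$, all the cores $E\setminus\{e\}$ and $E\setminus E_v$ are accessible.
\end{proposition}

\begin{proof}
Fix $v$, let $T$ be either $E_v$ or a single edge of $E_v$, and put $F=E\setminus T$. This is a core.

\emph{Step 1: large $\lambda$.} Put $\mu=1/\lambda$, $\theta_u=V_v-V_u$ and $t_u=1-\sum_{e\ni u}x_e$. We use $\tau=\mu y_v$ as a parameter. The vertex equations in \eqref{3.2} are solved by
\[
y_v=\frac{\tau}{\mu},\qquad z=b_v+\frac{\mu t_v}{\tau},\qquad
y_u=\mu\eta_u,\quad \eta_u=\frac{t_u}{\theta_u+\mu^2t_v/\tau}\quad(u\ne v).
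\]
The edge equations become a system for $x$ alone:
\begin{equation}\label{5.1}
x_e(x_e-1)=\begin{cases}A_e\tau\eta_u,& e=vu,\\ \mu^2A_e\eta_{u_1}\eta_{u_2},& e=u_1u_2\notin E_v .\end{cases}
\end{equation}

At $\mu=0$ take $x_e=1$ for $e\notin E_v$. For $e=vu$ we then have $t_u=2-d_u-x_e$, since $\calG$ is simple. The equation for $x_e$ is
\[
x_e^2+(\omega-1)x_e+(d_u-2)\omega=0,\qquad\omega=A_e\tau/\theta_u .
\]
Its discriminant is $D_{vu}(\tau)$, and its roots tend to $0$ and $1$ as $\tau\to0$. At $\mu=0$ the Jacobian of \eqref{5.1} in $x$ is triangular, and it is invertible if no $D_{vu}(\tau)$ vanishes.

Fix a small $\tau_0>0$, and consider loops based at $\tau_0$ which avoid $0$ and the roots \eqref{2.2}. The winding numbers of the $D_{vu}$, taken mod $2$, map these loops to a subgroup of $(\bbZ/2)^{E_v}$. By nonresonance no nonzero linear functional annihilates this subgroup, so it is everything. We may thus choose a loop which exchanges the two roots $x_e$ exactly for $e\in T$. Along it, the solution at $\mu=0$ that starts near $1_E$ ends near $1_F$. By the implicit function theorem and compactness, the same is true for each small real $\mu\ne0$, with $x$ analytic in $\tau$ along the loop.

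At both ends $t_v$ is close to a nonzero integer. So there $s_e=O(\tau_0)$ for $e\in E_v$, and $s_e=O(\mu^2)$ for the other edges. For small $s$, the system $x_e(x_e-1)=s_et_{u_1}t_{u_2}$, $e=u_1u_2$, has a unique solution near $1_E$ and a unique solution near $1_F$, namely the convergent series \eqref{3.5}. Moving $z$ vertically away from the real axis to infinity decreases every $|s_e|$. Hence the germs at the two ends of the loop are continuations of the sheets $E$ and $F$.

Also, $z$ is not constant in $\tau$, because at the start $y_v=\tau/\mu$ is a function of $z$. Therefore each polynomial relation between $z$ and $\Phi_E$ also holds between $z$ and $\Phi_F$. By Proposition \ref{P4.1}, $F$ is accessible for all large real $\lambda$.

\emph{Step 2: specialization.} Regard $\lambda$ as an indeterminate. By \eqref{3.4}, $\Phi$ and $\Phi_F$ are Laurent series in $1/z$ with coefficients in $K[\lambda]$. The physical $x$ solves the $q$ equations $x_e(x_e-1)=s_et_{u_1}t_{u_2}$, with nonzero Jacobian. So $x$, and with it $\Phi$, is algebraic over $K(\lambda,z)$ \cite[Proposition VIII.5.3]{Lang}.

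Let $P\in K[\lambda,z,t]$ be irreducible with $P(\lambda,z,\Phi)=0$. By Step 1, the coefficients of the series $P(\lambda,z,\Phi_F)$ vanish for all large real $\lambda$. They are polynomials in $\lambda$, so they vanish identically.

The field $K(\lambda)$ is algebraically closed in $K(\lambda)((1/z))$, and hence in $K(\lambda)(z,\Phi)$. It follows that $P$ is absolutely irreducible as a polynomial in $z,t$ over $K(\lambda)$. By the Bertini--Noether theorem \cite[Proposition 9.4.3]{FJ}, an absolutely irreducible polynomial stays so under every specialization of $\lambda$ outside the zeros of some nonzero polynomial in $K[\lambda]$. Let $Z$ be this set of zeros. For $\lambda\notin Z$, the specialized $P$ is the minimal polynomial of $\Phi$ up to a factor in $\bbC(z)$, and it annihilates $\Phi_F$.
\end{proof}

\section{Gap Labeling on the Other Sheets}\label{s6}

On the physical sheet, a well separated cluster of potential values carries a part of the DOS proportional to its size. On the sheet $F$ the same is true if the vertex $v$ is counted $n_v$ times. Since $U_F$ has integer coefficients, the separation may be non-archimedean.

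\begin{lemma}\label{L6.1}
Suppose that cores $F,F'$ obey \eqref{3.8}. Let $B$ be the set of all values of $b$ and $b'$, and let $\beta\in B$. Define the cluster $D\ni\beta$ in one of two ways.

{\rm(N)} $|\cdot|_*$ is a nontrivial non-archimedean absolute value on $\bbC$ with all $|A_e|_*,|A'_{e'}|_*\le1$, and $D=\{t\in B:|t-\beta|_*\le1\}$.

{\rm(A)} $a\equiv1$, $a'\equiv1$, all degrees are at most $d$, $D=\{t\in B:|t-\beta|\le2d\}$, and $B\setminus D$ is at distance at least $R(d)$ from $\beta$, where $R(d)$ is a suitable constant.

Then
\begin{equation}\label{6.1}
\sum_{v':\,b'_{v'}\in D}n'_{v'}=m\sum_{v:\,b_v\in D}n_v .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{3.4} and \eqref{3.8}, as power series in $1/z$,
\begin{equation}\label{6.2}
Q(z):=\frac{\prod_{v'}(z-b'_{v'})^{pn'_{v'}}}{\prod_v(z-b_v)^{p'n_v}}=\frac{U_F(s(z))^{p'}}{U'_{F'}(s'(z))^p}.
\end{equation}
Let $N$ be the total order of $Q$ at the points of $D$. We must show that $N=0$.

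In case (A), put $r=s_0(d)^{-1/2}$ and $R(d)=2d+4r$. The right side of \eqref{6.2} has a single valued analytic logarithm on $\{z:\operatorname{dist}(z,B)>r\}$. The circle $|z-\beta|=2d+2r$ lies in this set, and it lies in the unbounded component because $B$ is real. So the winding number $N$ of $Q$ along this circle is zero.

In case (N), pass to a complete algebraically closed valued extension of $\bbC$. Choose $1<\rho<\rho_1$ in its value group such that no distance between points of $B$ lies in $(1,\rho_1]$. Let $\Omega$ be the projective line minus the open disks of radius $\rho$ about the points of $B$. This is a connected affinoid. Recall that a holomorphic function on $\Omega$ is a uniform limit of rational functions without poles in $\Omega$, and that a nonzero one has only finitely many zeros \cite[Section 2.2]{FvdP}.

On $\Omega$ we have $|s_e|_*,|s'_{e'}|_*\le\rho^{-2}<1$. By integrality, $U_F(s(z))$ and $U'_{F'}(s'(z))$ are holomorphic on $\Omega$ and have absolute value $1$ there. The identity \eqref{6.2} holds near infinity, and therefore on all of $\Omega$. So $|Q|_*=1$ on $\Omega$. But the annulus $\rho\le|z-\beta|_*\le\rho_1$ lies in $\Omega$, and on it $|Q(z)|_*$ is a constant times $|z-\beta|_*^N$. Hence $N=0$.
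\end{proof}

The lemma gives only averages. The entropy \eqref{3.7} turns them into information about each vertex.

\begin{proposition}\label{P6.2}
Let $H$ and $H'$ be periodic Schr\"odinger operators with the same DOS. Suppose that either

{\rm(N)} $|b_u-b_v|_*>1$ for all $u\ne v$, for some non-archimedean absolute value, or

{\rm(A)} both graphs are $d$-regular and $|b_u-b_v|\ge R(d)+2d$ for all $u\ne v$.

Then $m$ is an integer, and there is a map $\pi:\calV'\to\calV$ with all fibers of size $m$ such that
\begin{equation}\label{6.3}
d_{F'}(v')=d_F(\pi(v'))\qquad\text{for every accessible $F$ and every $v'$.}
\end{equation}
In case {\rm(N)}, $|b'_{v'}-b_{\pi(v')}|_*\le1$.
\end{proposition}

\begin{proof}
In case (N), \eqref{6.1} for $F=\emptyset$ shows that every cluster contains some $b_v$. In case (A), we use $\|\Delta\|\le d$. Each $b'_{v'}$ is within $d$ of the common spectrum, and each point of the spectrum is within $d$ of some $b_v$. So Lemma \ref{L6.1}(A) applies with $\beta=b_v$ for every $v$.

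In both cases, each $b'_{v'}$ lies in the cluster of exactly one $b_v$, and we put $\pi(v')=v$. By \eqref{6.1} for $\emptyset$, the fibers have size $m$. By \eqref{6.1} for an accessible $F$, the mean of $d_{F'}$ over $\pi^{-1}(v)$ is $d_F(v)$. Hence
\[
\sum_{v'}\varphi(d_{F'}(v'))\ge m\sum_v\varphi(d_F(v)).
\]
By \eqref{3.7} and \eqref{3.9}, equality holds. Strict convexity gives \eqref{6.3}.
\end{proof}

Suppose in addition that $\calG$ is simple and that $E\setminus\{e\}$ is accessible, where $e=uv$. Put
\begin{equation}\label{6.4}
S_e=E'\setminus(E\setminus\{e\})',\qquad W_e=\pi^{-1}\{u,v\}.
\end{equation}
We subtract \eqref{6.3} for $E\setminus\{e\}$ from \eqref{6.3} for $E$. This shows that $S_e$ has degree $1$ on $W_e$ and degree $0$ elsewhere. So \emph{$S_e$ is a perfect matching of $W_e$}, with $m$ edges.

\section{Regular Trees}\label{s7}

\begin{proof}[Proof of Theorem \ref{T2.1}]
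By Theorem \ref{T4.2}, $\calG'$ is $d$-regular and $a'\equiv1$. Let $Z$ be given by Proposition \ref{P5.1} and let $\lambda_0=(R(d)+2d)/\min_{u\ne v}|V_u-V_v|$. Under (i) or (ii), Proposition \ref{P6.2} applies, and we obtain $\pi$ and the matchings \eqref{6.4}. Put $\nu=d-1$.

\emph{Step 1: $S_e$ contains every edge with both ends in $W_e$.} Let $N_e\ge m$ be the number of such edges. On the sheet $E'\setminus S_e$ we have $n'=-\nu+1_{W_e}$, and $\varepsilon=1$ exactly on $S_e$. So by \eqref{3.6},
\[
M_2'(E'\setminus S_e)-M_2'(E')=\sum_{v'\in W_e}(b'_{v'})^2-2N_e+4m\bigl(\nu d+(\nu-1)^2\bigr).
\]
The same formula holds on $\calG$, with $m$ and $N_e$ replaced by $1$. By \eqref{3.9},
\begin{equation}\label{7.1}
\sum_{v'\in W_e}(b'_{v'})^2-m(b_u^2+b_v^2)=2(N_e-m).
\end{equation}
Summed over $e\in E$, the left side is $d\bigl(\sum(b'_{v'})^2-m\sum b_v^2\bigr)$, which vanishes by Theorem \ref{T4.2}(b). Hence $N_e=m$ for every $e$, and both sides of \eqref{7.1} vanish.

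\emph{Step 2: $\pi$ is a covering map.} Let $\pi(v')=v$, and apply \eqref{6.3} to $F=E\setminus E_v$. No edge at $v'$ belongs to $F'$. On the other hand, a vertex of $\calG'$ has all its edges in $F'$ unless it lies over $v$ or over a neighbor of $v$. So each edge at $v'$ has both ends in $W_e$ for some $e\in E_v$, and it lies in $S_e$ by Step 1. In particular it is not a self-loop.

There are $d$ edges at $v'$, and each of the $d$ matchings $S_e$, $e\in E_v$, contains exactly one of them. So each edge at $v'$ lies in exactly one of these matchings. An edge inside the fiber over $v$ would lie in all of them, so there is no such edge. Thus $v'$ has exactly one neighbor over each neighbor of $v$. This says that $\pi$ is a covering map, with $\pi^{-1}(e)=S_e$.

\emph{Step 3: $b'=b\circ\pi$.} For $F=\emptyset$ and $F=E$, the ratio $\gamma_F/p$ depends only on $d$. Indeed, at $b=0$ the solution of \eqref{3.5} is the same at every vertex. By \eqref{3.6},
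\[
\nu M_4(\emptyset)+M_4(E)=-4\nu(\nu-1)\sum_{uv\in E}(b_u^2+b_ub_v+b_v^2)+p\,c(d)
\]
for a constant $c(d)$, and likewise on $\calG'$. Since the averages of $b^2$ also agree,
\[
\sum_{u'v'\in E'}(b'_{u'}+b'_{v'})^2=m\sum_{uv\in E}(b_u+b_v)^2 .
\]
Comparing $M_1$ on the sheets $E\setminus\{e\}$ and $E$, we see that the mean of $b'_{u'}+b'_{v'}$ over $u'v'\in S_e$ is $b_u+b_v$. The $S_e$ partition $E'$, so the last display is a case of equality in the Cauchy--Schwarz inequality. Hence $b'_{u'}+b'_{v'}=b_u+b_v$ on every edge of $S_e$.

So $\delta=b'-b\circ\pi$ has opposite values at the two ends of each edge. As $\calG'$ is connected, $\delta^2$ is a constant $\kappa$. The vanishing of \eqref{7.1} now reads
\[
(b_u-b_v)\sum_{u'\in\pi^{-1}(u)}\delta_{u'}=-m\kappa\qquad(uv\in E).
\]
If $\kappa\ne0$, this forces all neighbors $v$ of $u$ to have the same $b_v$, contrary to injectivity. Thus $\delta=0$.
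\end{proof}

\section{Non-regular Trees and Jacobi Matrices}\label{s8}

In this section $K=\bbQ(a,V)$, and all absolute values are non-archimedean and trivial on $K$. Since $\lambda$ is transcendental over $K$, there is one with $|\lambda|_*>1$. For any such absolute value, $|b_u-b_v|_*>1$ for $u\ne v$. Also $\lambda\notin Z$, so the cores of Proposition \ref{P5.1} are accessible.

\begin{proof}[Proof of Theorem \ref{T2.3}]
Each absolute value with $|\lambda|_*>1$ gives a map $\pi$ by Proposition \ref{P6.2}. By \eqref{6.3}, $\pi^{-1}(v)$ is the set of vertices of degree zero in $(E\setminus E_v)'$. So $\pi$ does not depend on the absolute value. Put $\delta=b'-b\circ\pi$. Then $|\delta_{v'}|_*\le1$ whenever $|\lambda|_*>1$.

If instead $|\lambda|_*\le1$, all $b_v$ lie in the unit disk. By Lemma \ref{L6.1} with $F=\emptyset$, so do all $b'_{v'}$. So again $|\delta_{v'}|_*\le1$. A number transcendental over $K$ exceeds $1$ in some absolute value trivial on $K$. Therefore each $\delta_{v'}$ is algebraic over $K$, and $\lambda$ is transcendental over $K(\delta)$.

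With $b=\lambda V$ and $b'=\lambda V\circ\pi+\delta$, each coefficient of the identity $\Phi'=\Phi^m$ is a polynomial equation for $\lambda$ over $K(\delta)$. So the identity holds for all values of $\lambda$. At $\lambda=0$, the moment $M_2(\emptyset)$ gives
\[
\sum_{v'}\delta_{v'}^2+2q'=2mq .
\]
Since $q'=mq$ and $\delta$ is real, $\delta=0$.

By \eqref{3.4} we now have $U'_\emptyset(s')=U_\emptyset(s)^m$ for all $\lambda$. From the proof of Proposition \ref{P3.1}, $U_\emptyset=1-\sum_es_e+O(s^2)$. Put $z=\lambda\zeta$ and compare the coefficients of $\lambda^{-2}$:
\[
\sum_{u'v'\in E'}\frac1{(\zeta-V_{\pi(u')})(\zeta-V_{\pi(v')})}=m\sum_{uv\in E}\frac1{(\zeta-V_u)(\zeta-V_v)} .
\]
The right side has no double poles, so no edge of $\calG'$ lies inside a fiber. Thus, for $e=uv$, the matching $S_e$ joins $\pi^{-1}(u)$ to $\pi^{-1}(v)$. These matchings are disjoint, and together they contain $mq=q'$ edges. So $\pi$ is a covering map.
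\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.4}]
By \eqref{3.9} and Proposition \ref{P4.1}, the set $E'\setminus(E\setminus\{e\})'$ has $m$ elements. So $m$ is an integer. Suppose that $m=1$, and call this element $e'$. Fix an absolute value with $|\lambda|_*>1$.

Lemma \ref{L6.1}, applied to two copies of $H$, shows that the functions $\Phi_{E\setminus\{e\}}$ are distinct. Hence $e\mapsto e'$ is injective, and it is bijective because $q'=q$. Comparing the constants in \eqref{3.4} on the sheets $E$ and $E\setminus\{e\}$ shows that $A'_{e'}/A_e\in\bbQ$. So $|A'_{e'}|_*=1$ for every edge, and Lemma \ref{L6.1} applies to $H$ and $H'$.

Each cluster then contains exactly one vertex of each graph. This defines a bijection $\pi$, and \eqref{6.1} is exactly \eqref{6.3}. It follows that the ends of $e'$ are mapped to the ends of $e$, so $\pi$ is a graph isomorphism. We use it to identify $\calG'$ with $\calG$. The constants in \eqref{3.4} now give $a'=a$.

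Finally, compare $M_1$ and $M_2$ on the sheets $E$ and $E\setminus\{e\}$. For each $e=uv$ we get
\[
b'_u+b'_v=b_u+b_v,\qquad (b'_u)^2+(b'_v)^2=b_u^2+b_v^2 .
\]
So $b'_u\in\{b_u,b_v\}$ for every neighbor $v$ of $u$. These neighbors have distinct potential values, so $b'_u=b_u$.
\end{proof}

\section{Two Examples and Some Open Problems}\label{s9}

\begin{example}[Branching is needed]\label{E9.1}
Let $\calG$ be a cycle of length $p\ge4$ and let $V$ be injective. The DOS of $\Delta+\lambda V$ is determined by its discriminant \cite[Chapter 5]{SiSz}. After rescaling by $z=\lambda\zeta$, this is a monic polynomial $\prod_j(\zeta-V_j)+O(\lambda^{-2})$. By the implicit function theorem, for large $\lambda$ each of the $p!$ rearrangements of $V$ has a real correction of size $O(\lambda^{-2})$ with the same discriminant. Only $2p$ of them are related to $V$ by symmetries. So Theorem \ref{T2.1} fails for $d=2$.
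\end{example}

\begin{example}[Some condition on $V$ is needed]\label{E9.2}
Let $\calG$ be $K_{5,5}$ with two edges at a common vertex removed. Let $V$ be $1$ on one side and $-1$ on the other. For $\Delta+\lambda V$, every $s_e$ equals $(z^2-\lambda^2)^{-1}$ and $\prod_v(z-b_v)=(z^2-\lambda^2)^5$. By \eqref{3.4}, $\Delta+\lambda V$ and $\Delta-\lambda V$ have the same DOS. They are not isomorphic for any $\lambda\ne0$, since only one side has a vertex of degree $3$. So Theorem \ref{T2.3} does not extend to all $V$.
\end{example}

Our methods leave the following questions open.

\begin{problem}
Is every periodic Schr\"odinger operator on a regular tree of degree at least three determined by its DOS? We know of no exceptional coupling in Theorem \ref{T2.1}, and Theorem \ref{T4.2} settles the case of constant potentials.
\end{problem}

\begin{problem}
In Theorem \ref{T2.4}, must $H'$ be a lift of $H$ also when $p'>p$? Our argument stops because, for $m>1$, the constants \eqref{3.7} control only products of the unknown $a'$, while Lemma \ref{L6.1} needs a bound on each of them.
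\end{problem}

\begin{problem}
Extend Theorem \ref{T2.3} to graphs that have vertices of degree two and at least two independent cycles.
\end{problem}

\end{document}
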